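\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{On the global validity of the mechanical analogy in mean field spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition function of a mean field magnet can be read as a wave function, and its free energy as the Hamilton-Jacobi action that arises in the WKB limit. Barra, Di Lorenzo, Guerra and Moro developed this correspondence, at real external field, for models defined by algebraic dispersion curves.

We determine when the correspondence holds in the whole half-plane of complex fields. For an even interaction $F(m)$, the characteristics solve the model there at all temperatures exactly when $F-F(0)$ is a complete Bernstein function of $m^2$. The partition function itself is much more rigid. Among all continuous interactions of any number of magnetizations, only the ferromagnetic quadratic ones have a global WKB limit at all temperatures. For every other interaction, and at every sufficiently high temperature, a positive fraction of the zeros violates the Lee-Yang theorem for infinitely many system sizes. This gives a thermodynamic limit form of Ruelle's converse to that theorem. For the relativistic and the elliptic dispersion curves we show that the WKB limit is global precisely below a threshold temperature.
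\end{abstract}

\section{Introduction}

The free energy of the Curie-Weiss model solves a Hamilton-Jacobi equation in which the inverse temperature is the time and the external field is the position. This observation goes back at least to Brankov and Zagrebnov \cite{BZ}, and Guerra \cite{G} made it a tool for spin glasses. Barra, Di Lorenzo, Guerra and Moro \cite{BDGM} extended it to interactions $F(m)$ whose graph lies on an algebraic {\it dispersion curve}. The partition function then obeys a linear wave equation, the WKB approximation gives a Hamilton-Jacobi equation, and the magnetization is found by the method of characteristics. The three conics give the Curie-Weiss model (F-type), a relativistic model (K-type) and an elliptic model (P-type). For real fields the theory is now well understood, also for non-convex $F$ and beyond the gradient catastrophe. We refer to the book of Dominguez and Mourrat \cite{DM}.

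At real field the partition function is a sum of positive terms. The interference that is typical of a wave function appears only at complex field, where it produces the Lee-Yang zeros \cite{LY}. For the Curie-Weiss model, Kabluchko \cite{K1} proved that the characteristics give the free energy in the entire half-plane of fields with positive real part. Li, Hu and Wang \cite{LHW} obtained the asymptotics on the boundary of this half-plane, and Shamis and Zeitouni \cite{SZ} treated complex temperatures near the critical one. It is natural to ask for which other dispersion curves the analogy is global in this sense.

A related question has been answered for systems of fixed size. Ruelle \cite{R} proved that a finite Ising system which satisfies the Lee-Yang theorem along a sequence of temperatures tending to infinity has only ferromagnetic pair interactions. Wei \cite{W} has obtained a quantum counterpart. At low temperature, on the other hand, some many-body interactions do satisfy the theorem \cite{R,LRS}. Ruelle's argument sends the inverse temperature to zero at fixed size $N$ and produces at least one misplaced zero. It does not apply when $N\to\infty$ at fixed temperature, a limit that is insensitive to $o(N)$ misplaced zeros.

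In this paper we answer the question for arbitrary continuous interactions, algebraic or not. It splits into two problems, which have different answers.

The first problem is whether the Hamilton-Jacobi equation is globally solvable by characteristics in the half-plane. Theorems \ref{th:solv} and \ref{th:one} characterize the interactions for which this happens at all temperatures. They form an infinite dimensional cone that contains the relativistic model. For one even magnetization, they are also exactly the interactions that satisfy the Lee-Yang theorem after a correction $o(N)$ of the energy. The sufficiency statements adapt known tools from free probability \cite{BV,BB} and from the theory of zero-preserving operators \cite{LS,K2,CJ}.

The second problem is whether the partition function follows the Hamilton-Jacobi solution. Our main result, Theorem \ref{th:main}, states that this happens along a sequence of temperatures tending to infinity if and only if
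\[
F(m)=F(0)+\sum_j B_jm_j+\frac12\sum_{i,j}J_{ij}m_im_j,\qquad B_j\ge0,\quad J_{ij}\ge 0 .
\]
No smoothness, convexity or symmetry of $F$ is assumed. This rigidity does not follow from the form of the limiting free energy: in the relativistic model, an exponentially small change of the energy moves a positive fraction of the zeros. Our proof compares systems of different sizes. Finally, Theorems \ref{th:K} and \ref{th:P} find the range of temperatures in which the WKB approximation is global for the two remaining conics of \cite{BDGM}.

The general theory is developed in Section 2 and applied to the three conics in Section 3. Section 4 summarizes the results and lists some open problems.

\section{Generalized models and techniques for complex external fields}

We consider $d\ge1$ species of $N$ Ising spins each, with magnetizations $m=(m_1,\dots,m_d)$ and Hamiltonian
\[
\frac{H_N}{N}=-F(m)-h\cdot m ,
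\]
where $F:[-1,1]^d\to\mathbb R$ is continuous. Each $m_j$ takes values in $\Lambda_N=\{1-2k/N:0\le k\le N\}$. With $t=\beta$ and $x=\beta h$, the partition function is
\begin{equation}\label{Z}
Z_N(t,x)=\sum_{\{\sigma\}}e^{N(tF(m)+x\cdot m)}=e^{N\one\cdot x}P_N(t,z),\qquad z_j=e^{-2x_j},
\end{equation}
where $\one=(1,\dots,1)$ and
\[
P_N(t,z)=\sum_{k\in\{0,\dots,N\}^d}e^{NtF(\one-2k/N)}\prod_j\binom{N}{k_j}z_j^{k_j}.
\]
If $d=1$ and $D(F(m),m)=0$ for a polynomial $D$, then $D(N^{-1}\partial_t,N^{-1}\partial_x)Z_N=0$. This is the wave equation of \cite{BDGM}, and all the examples studied there are of the form (\ref{Z}).

We write $\Hp=\{\re x>0\}$ and $\D=\{|z|<1\}$, so that $x\in\Hp^d$ gives $z\in\D^d$.

\subsection{The thermodynamic limit and its analytic continuation}

Let
\[
S(m)=-\sum_j\Big(\frac{1+m_j}2\log\frac{1+m_j}2+\frac{1-m_j}2\log\frac{1-m_j}2\Big),
\]
so that $\partial_jS=-\artanh m_j$. The number of configurations with magnetization $m\in\Lambda_N^d$ lies between $(N+1)^{-d}e^{NS(m)}$ and $e^{NS(m)}$. Hence, locally uniformly in real $x$,
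\begin{equation}\label{var}
\frac1N\log Z_N(t,x)\longrightarrow\alpha(t,x)=\max_{m\in[-1,1]^d}\{S(m)+tF(m)+x\cdot m\}.
\end{equation}
As in \cite{BDGM}, we call $\alpha$ the free energy. It is convex in $x$ and every maximizer is a subgradient. Wherever $\alpha$ is differentiable in $x$, the maximizer is therefore unique and equals $\nabla_x\alpha$.

\begin{definition}
The model is \emph{globally solvable} at $t$ if there is a holomorphic function $\psi_t$ on $\D^d$ such that $\alpha(t,x)=\one\cdot x+\psi_t(z)$ for $x\in(0,\infty)^d$, and the continued magnetizations
\[
u_j=\partial_{x_j}\alpha=1-2z_j\partial_j\psi_t
\]
have positive real part on $\D^d$.
\end{definition}

\begin{definition}
The \emph{WKB approximation is global} at $t$ if $p_N=N^{-1}\log|P_N(t,\cdot)|$ converges in $L^1_{\rm loc}(\D^d)$ to the real part of a holomorphic function.
\end{definition}

The second definition is a statement about zeros. For $d=1$ the measure $\nu_N=\Delta p_N/2\pi$ gives mass $1/N$ to each zero of $P_N$. For $d>1$ it is $1/N$ times the area measure of the zero set.

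We use two standard facts. The first is \cite[Theorem 4.1.9]{H}. A sequence of subharmonic functions on a domain that is locally uniformly bounded above, and does not tend locally uniformly to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. Moreover, if $p_N\to p$ in $L^1_{\rm loc}$, then
\begin{equation}\label{hartogs}
\limsup_{N}\ \sup_X\,(p_N-f)\le\sup_X\,(p-f)
\end{equation}
for $X$ compact and $f$ continuous. The second is the Riesz representation. If $v$ is subharmonic on $\C$, harmonic on $\D$, and $v\le\log(1+|\zeta|)+C$, then
\begin{equation}\label{riesz}
v(\zeta)=v(0)+\int\log|1-\zeta/\xi|\,\mu(d\xi),
\end{equation}
where $\mu=\Delta v/2\pi$ is a positive measure on $\C\setminus\D$ of mass $|\mu|\le1$. In this case
\begin{equation}\label{herg}
1-4\zeta\,\partial_\zeta v=1-|\mu|+\int\frac{\xi+\zeta}{\xi-\zeta}\,\mu(d\xi)
\end{equation}
has positive real part on $\D$.

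\begin{lemma}\label{lem:zeros}
The WKB approximation is global at $t$ if and only if $\nu_N(X)\to0$ for every compact $X\subset\D^d$. In that case the model is globally solvable at $t$ and $p_N\to\re\psi_t$. The same statements hold if $P_N$ is formed with interactions $F_N$ that converge uniformly to $F$.
\end{lemma}

\begin{proof}
Convergence to a harmonic function implies $\nu_N(X)\to0$. For the converse, note that $p_N$ is plurisubharmonic on $\C^d$, that $p_N\le\sum_j\log(1+|z_j|)+C$, and that $p_N(0)=tF_N(\one)$ is bounded. Let $p$ be the limit of a subsequence. It is plurisubharmonic and obeys the same upper bound. On $\D^d$ it is harmonic, so its Levi form is positive semidefinite with zero trace, and therefore vanishes. Thus $p=\re\psi$ on $\D^d$ with $\psi$ holomorphic. Since $p(\bar z)=p(z)$, we can take $\psi$ real at real points.

By (\ref{var}), $p_N$ converges locally uniformly on $(0,1)^d$ to $a(z)=\alpha(t,x)-\one\cdot x$. The coefficients of $P_N$ are positive, so $p_N(z)\le p_N(|z_1|,\dots,|z_d|)$. Passing to the limit and using the continuity of $p$, we get $p\le a$ on $(0,1)^d$. Inequality (\ref{hartogs}) at a single point gives $a\le p$. Hence $\psi=a$ on $(0,1)^d$. This determines $\psi$, so the whole sequence converges on $\D^d$. Finally, (\ref{herg}) applied to $p$ as a function of $z_j$ gives $\re u_j>0$.
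\end{proof}

For $d=1$ and even $F$ we have $P_N(t,z)=z^NP_N(t,1/z)$. The WKB approximation is then global exactly when all but $o(N)$ zeros lie in any given neighbourhood of the unit circle.

\subsection{Dispersion relations and globally solvable models}

\begin{definition}
An interaction $F$ belongs to the class $\mathcal C$ if its restriction to $(0,1]^d$ extends holomorphically to $\Hp^d$, with $\re\partial_jF\ge0$ for all $j$.
\end{definition}

At complex arguments, $F$ will denote this extension. The models that can be integrated for all times are described by the following

\begin{theorem}\label{th:solv}
Suppose that
\begin{equation}\label{flip}
F(m)\le F(|m_1|,\dots,|m_d|)\qquad\text{on }[-1,1]^d.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item[(i)] The model is globally solvable along a sequence $t_n\downarrow0$.
\item[(ii)] The model is globally solvable at every $t\ge0$.
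\item[(iii)] $F\in\mathcal C$.
\end{enumerate}
In this case $\alpha_t=F(\nabla_x\alpha)$ for all $t\ge0$ and $x\in\Hp^d$, and
\begin{equation}\label{alpha}
\alpha=\sum_j\log(2\cosh y_j)+t\big(F(u)-u\cdot\nabla F(u)\big),
\end{equation}
where $u$ is the unique solution in $\Hp^d$ of
\begin{equation}\label{char}
u_j=\tanh y_j,\qquad y=x+t\nabla F(u).
\end{equation}
\end{theorem}

The theorem is a consequence of the next two lemmas. We state them without assuming (\ref{flip}), since they will be needed again in Section 2.3.

\begin{lemma}\label{lem:nec}
If the model is globally solvable along a sequence $t_n\downarrow0$, then $F\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $t=t_n$ and $\omega_j=(1-u_j)/(1+u_j)$. The function $\omega_j$ maps $\D^d$ into $\D$ and vanishes when $z_j=0$. By the Schwarz lemma, $\omega_j=z_j\gamma_j(z)$ with $|\gamma_j|\le1$.

As $n\to\infty$, the convex functions $\alpha(t_n,\cdot)$ converge to $\sum_j\log(2\cosh x_j)$, and so their gradients converge on $(0,\infty)^d$. This means that $\gamma_j\to1$ on $(0,1)^d$. By Vitali's theorem, $\gamma_j\to1$ locally uniformly on $\D^d$.

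Fix $r<1$. For large $n$, the map $\omega$ therefore has a holomorphic local inverse $\zeta:r\D^d\to\D^d$ that is close to the identity, is real at real points, and satisfies $|\gamma_j\circ\zeta-1|<1/2$. Let $w\in(0,r)^d$ and $m_j=(1-w_j)/(1+w_j)$. Then $\zeta(w)\in(0,1)^d$ corresponds to a field $x(m)\in(0,\infty)^d$, analytic in $m$, at which $\nabla_x\alpha=m$. Hence $m$ is the maximizer in (\ref{var}), that is,
\[
tF(m)=\alpha(t,x(m))-x(m)\cdot m-S(m).
\]
In particular $F$ is analytic at these points, and
\[
t\,\partial_jF(m)=\artanh m_j-x_j(m)=-\tfrac12\log\gamma_j(\zeta(w)).
\]
The right hand side is holomorphic in $w\in r\D^d$ and has nonnegative real part. Letting $r\uparrow1$, we extend $\nabla F$ from $(0,1)^d$ to $\Hp^d$. The extension is closed as a one-form by the identity theorem. It is thus the gradient of a holomorphic function, which agrees with $F$ on $(0,1]^d$ by continuity.
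\end{proof}

\begin{lemma}\label{lem:char}
Let $F\in\mathcal C$. For $t\ge0$ and $z\in\D^d$, the system
\begin{equation}\label{omega}
\omega_j=z_je^{-2t\partial_jF(u)},\qquad u_j=\frac{1-\omega_j}{1+\omega_j}
\end{equation}
has a unique solution $\omega\in\D^d$, which is holomorphic in $z$ and analytic in $t$. The function
\begin{equation}\label{Psi}
\Psi_t(z)=\sum_j\log(1+\omega_j)+t\big(F(u)+(\one-u)\cdot\nabla F(u)\big)
\end{equation}
satisfies $\partial_t\Psi_t=F(u)$ and $1-2z_j\partial_j\Psi_t=u_j$. If the model is globally solvable at $t$, or if (\ref{flip}) holds, then $\alpha(t,x)=\one\cdot x+\Psi_t(z)$ on $(0,\infty)^d$.
\end{lemma}

\begin{proof}
As a function of $\omega$, the right hand side of the first equation in (\ref{omega}) maps $\D^d$ holomorphically into the compact set $\{|\omega_j|\le|z_j|\}$. By the Earle-Hamilton theorem \cite{EH}, such a map is a strict contraction of the Carath\'eodory metric and has a unique fixed point, to which its iterates converge. The differential at the fixed point has spectral radius less than one, so the implicit function theorem gives the regularity. Fixed points are used in this way in free probability \cite{BB}.

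With $\omega_j=e^{-2y_j}$, the system (\ref{omega}) becomes (\ref{char}), and $\one\cdot x+\Psi_t$ becomes the right hand side of (\ref{alpha}). Since $dy=dx+\nabla F\,dt+t\,d(\nabla F)$, its differential is $u\cdot dx+F(u)\,dt$.

Now let $x\in(0,\infty)^d$ and let $m$ be a maximizer in (\ref{var}). We claim that $m\in(0,1]^d$. If the model is globally solvable, this holds because $m=\nabla_x\alpha$. If (\ref{flip}) holds, then $m_j\ge0$, since otherwise passing to absolute values would increase the functional. Also $m_j\neq0$, because $F$ is nondecreasing in each variable on $[0,1]^d$, $\partial_jS=0$ at $m_j=0$, and $x_j>0$.

The function $F$ is smooth on $(0,1]^d$, while $\partial_jS\to-\infty$ as $m_j\to1$. So $m$ is an interior critical point, which means that it solves (\ref{char}). Thus $m=u$, and evaluating (\ref{var}) at $u$ gives (\ref{alpha}).
\end{proof}

For a single even magnetization, which is the setting of \cite{BDGM}, the class $\mathcal C$ is explicit and has a meaning at finite $N$.

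\begin{theorem}\label{th:one}
Let $d=1$ and let $F$ be even. Conditions (i)--(iii) are also equivalent to each of the following.
\begin{enumerate}
\item[(iv)] There are $J\ge0$ and a positive measure $\tau$ on $(0,\infty)$ such that
\begin{equation}\label{CBF}
F(m)=F(0)+\frac J2m^2+\int\log\Big(1+\frac{m^2}{s^2}\Big)\tau(ds).
\end{equation}
\item[(v)] For every $t>0$ there are even continuous interactions $F_N$, converging uniformly to $F$, whose partition functions vanish only on the imaginary $x$ axis.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:zeros} shows that (v) implies (ii). Assume (iii). The Herglotz representation of $F'$, which is real on $(0,\infty)$, reads
\[
F'(m)=Jm+\int_{[0,\infty)}\frac{2m}{m^2+s^2}\,\tau(ds)
\]
with $J\ge0$ and $\tau\ge0$. The continuity of $F$ at $0$ excludes an atom at $s=0$, and integration gives (iv).

Assume (iv). Let $T(s)=\tau((0,s])$ and
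\[
T_N(s)=\frac{\lfloor Nt\,T(\min(s,N))\rfloor}{Nt}.
\]
This is the distribution function of finitely many atoms $s_1,\dots,s_n>0$, possibly repeated, each of mass $1/(Nt)$. Define $F_N$ by (\ref{CBF}) with this measure in place of $\tau$. For $|m|\le1$, Fubini's theorem gives
\[
0\le F(m)-F_N(m)\le\int_0^\infty\frac{2\,(T(s)-T_N(s))}{s(s^2+1)}\,ds ,
\]
which tends to zero by dominated convergence. Moreover
\[
e^{NtF_N(m)}=e^{Nt(F(0)+Jm^2/2)}\prod_{l=1}^n\Big(1+\frac{im}{s_l}\Big)\Big(1-\frac{im}{s_l}\Big).
\]

Without the product, $P_N$ has no zeros in $\D$ by the Lee-Yang theorem. Inserting a factor $1\pm im/s$ replaces $Z=e^{Nx}P(z)$ by $Z\pm iZ_x/(Ns)$, which has the same form with a polynomial of degree at most $N$. If $P$ has no zeros in $\D$, then $\re(Z_x/Z)>0$ by (\ref{herg}), so the new polynomial has no zeros in $\D$ either. By induction the partition function of $F_N$ does not vanish on $\Hp$, and by symmetry it does not vanish on $-\Hp$.
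\end{proof}

\begin{remark}
Formula (\ref{CBF}) says that $F-F(0)$ is a complete Bernstein function of $m^2$ \cite{SSV}. The last step of the proof is the classical Hermite-Poulain argument, which Lieb and Sokal \cite{LS} used in a general form for spin systems. After a rotation by $\pi$, the limit distribution of the zeros in (v) has $\Sigma$-transform $\exp\big(2tF'(\frac{1+w}{1-w})\big)$, so it is freely infinitely divisible on the circle \cite{BV}. The free normal and free Poisson cases are treated in \cite{K1,K2}. Campbell and Jalowy \cite{CJ} realize freely infinitely divisible laws on the line and the half-line by operators of the same kind.
\end{remark}

\begin{remark}
The induction can start from any pair ferromagnet, for instance the nearest neighbour Ising model. If a mean field term $-NF(m)$ with $F$ as in (\ref{CBF}) is added to its Hamiltonian, then by Vitali's theorem every limit of the free energy is analytic for $h>0$, at all temperatures.
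\end{remark}

\subsection{Rigidity of the Curie-Weiss model}

The corrections in Theorem \ref{th:one}(v) cannot be dispensed with. Our main result is the following

\begin{theorem}\label{th:main}
For a continuous function $F:[-1,1]^d\to\mathbb R$, the following are equivalent.
\begin{enumerate}
\item[(a)] The WKB approximation is global along a sequence $t_n\downarrow0$.
\item[(b)] $Z_N(t,x)\ne0$ for all $N$, all $t\ge0$ and all $x\in\Hp^d$.
\item[(c)] $F(m)=F(0)+\sum_jB_jm_j+\frac12\sum_{i,j}J_{ij}m_im_j$, with $B_j\ge0$ and $J_{ij}=J_{ji}\ge0$.
\end{enumerate}
In particular, suppose that $d=1$ and that $F$ is not of the form (c). Then for every sufficiently small $t>0$ there are $r<1$ and $c>0$ such that, for infinitely many $N$, at least $cN$ zeros of $P_N(t,\cdot)$ lie in $|z|<r$.
\end{theorem}

The proof rests on two lemmas. The first turns the absence of zeros into an interpolation of the Boltzmann weights by polynomials of slow growth. Like Ruelle's argument \cite{R}, it looks at the neighbourhood of $z_j=-1$, where all the zeros sit when $t=0$.

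\begin{lemma}\label{lem:interp}
Let $F\in\mathcal C$ and $\epsilon>0$. There are $c,t_0>0$ with the following property. If $0<t<t_0$ and the WKB approximation is global at $t$, then for all large $N$ there is a real polynomial $E_N$ in $d$ variables such that
\[
E_N=e^{NtF}\ \text{ on }\Lambda_N^d,\qquad |E_N(m)|\le e^{\epsilon N}\ \text{ for }m\in\C^d,\ \max_j|m_j|\le ct^{-1/2}.
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $F$ and $d$. By Lemmas \ref{lem:zeros} and \ref{lem:char}, $p_N\to\re\psi_t$, and $\psi_t$ is given by (\ref{Psi}).

Let $0<\eta\le1$ and $\max_j|z_j|\le1-\eta$. Then $|\omega_j|\le1-\eta$ and $|u_j|\le2/\eta$. A holomorphic function $g$ on $\D$ with $\re g\ge0$ and $g(0)$ real satisfies $|g(\lambda)|\le2g(0)/(1-|\lambda|)$. Applying this to $\partial_jF$ on complex lines through $\omega=0$, we get $|\partial_jF(u)|\le C/\eta$. Integration along the segment from $\one$ to $u$, which stays in the same region, gives $|F(u)|\le C/\eta^2$. By (\ref{omega}),
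\[
|\log(1+\omega_j)-\log(1+z_j)|\le\frac{|\omega_j-z_j|}\eta\le\frac{2t|\partial_jF(u)|}{\eta}.
\]
Altogether,
\begin{equation}\label{close}
\Big|\psi_t(z)-\sum_j\log(1+z_j)\Big|\le\frac{Ct}{\eta^2}\qquad\text{for }\max_j|z_j|\le1-\eta .
\end{equation}

Put $a_k=e^{NtF(\one-2k/N)}$ and $w_j=z_j/(1+z_j)$. Then
\begin{align*}
Q_N(w):=\frac{P_N(t,z)}{\prod_j(1+z_j)^N}&=\sum_ka_k\prod_j\binom N{k_j}w_j^{k_j}(1-w_j)^{N-k_j}\\
&=\sum_l\delta_l\prod_j\binom N{l_j}w_j^{l_j},
\end{align*}
where $l\in\{0,\dots,N\}^d$ and $\delta_l$ is the forward difference of multi-order $l$ of $(a_k)$ at $k=0$.

For $L\ge2$, let $M$ be the maximum of $|Q_N|$ on the polydisc $\{|w_j+L|\le L\}$. On this polydisc $|z_j|\le1-1/(2L+1)$. By (\ref{hartogs}) and (\ref{close}), $M\le e^{CtL^2N}$ for large $N$.

Bernstein's inequality says that, on a closed disc of radius $L$, differentiating a polynomial of degree at most $n$ multiplies its maximum modulus by at most $n/L$. We apply it $l_j$ times in the variable $w_j$, for each $j$, and evaluate at $w=0$. The factors $N!/(N-l_j)!$ cancel on the two sides, and we obtain
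\[
|\delta_l|\le ML^{-(l_1+\dots+l_d)}.
\]
Let $E_N$ be the Newton interpolation polynomial
\[
E_N(m)=\sum_l\delta_l\prod_j\binom{\kappa_j}{l_j},\qquad\kappa_j=\frac{N(1-m_j)}2 .
\]
It equals $e^{NtF}$ on $\Lambda_N^d$. For complex $\kappa$ we have
\[
\sum_{n\ge0}\Big|\binom\kappa n\Big|L^{-n}\le(1-1/L)^{-|\kappa|}\le e^{2|\kappa|/L},
\]
and therefore
\[
\frac1N\log|E_N(m)|\le CtL^2+\frac1L\sum_j|1-m_j| .
\]
Take $L=\theta t^{-1/2}$ and $c=\theta^2$, with $t_0$ so small that $L\ge2$ and $ct^{-1/2}\ge1$. For $|m_j|\le ct^{-1/2}$ the right hand side is at most $C\theta^2+2d\theta$. This is less than $\epsilon$ when $\theta$ is small.
\end{proof}

The second lemma shows that such polynomials force the interaction to be analytic in a large disc. It is close in spirit to Gonchar's theorem that very fast rational approximation implies single-valuedness \cite{Go}. The mechanism here is that the number of zeros of $E_N$ must be exactly proportional to $N$, and it is an integer.

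We need the minimum modulus theorem \cite[Chapter I, Theorem 11]{L}. Let $f$ be holomorphic for $|m|\le2e\rho$ with $f(0)=1$, and let $0<\eta<1$. Then for $|m|\le\rho$, outside a family of discs whose radii sum to at most $4\eta\rho$,
\begin{equation}\label{cartan}
\log|f(m)|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|m|=2e\rho}|f| .
\end{equation}

\begin{lemma}\label{lem:double}
Let $q$ be a positive even integer, $\epsilon=1/(50q)$ and $R\ge2$. Let $g:[-1,1]\to[-\epsilon,\epsilon]$ be continuous. Suppose that for every sufficiently large multiple $N$ of $q$ there is a real polynomial $E_N$ with
\[
E_N=e^{Ng}\ \text{ on }\Lambda_N,\qquad|E_N(m)|\le e^{\epsilon N}\ \text{ for }|m|\le200R .
\]
Then $g$ extends holomorphically to $|m|<R$, and $\re g\le\epsilon$ there.
\end{lemma}

\begin{proof}
All indices below are large multiples of $q$. We write $\ell_M=M^{-1}\log|E_M|$.

{\it Step 1: doubling the size.} Since $\Lambda_M\subset\Lambda_{2M}$, the polynomial $E_{2M}-E_M^2$ vanishes at the $M+1$ points of $\Lambda_M$. Dividing by the corresponding linear factors and using the maximum principle on $|m|\le200R$, we find for $|m|\le3R$
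\[
|E_{2M}-E_M^2|\le2e^{2\epsilon M}\Big(\frac{3R+1}{200R-1}\Big)^{M+1}\le e^{-3M}.
\]
Here we used that the fraction is at most $7/399<e^{-4}$. At a point of this disc where $\ell_M\ge-1$, it follows that
\begin{equation}\label{double}
|E_{2M}/E_M^2-1|\le e^{-M},\qquad|\ell_{2M}-\ell_M|\le e^{-M}.
\end{equation}
Since $\sum_{k\ge0}e^{-2^kM}<1/2$, this estimate can be iterated on the set where $|m|\le3R$ and $\ell_M\ge-1/2$. On that set all the functions $\ell_{2^kM}$ are at least $-1$, and they converge uniformly as $k\to\infty$.

{\it Step 2: a common domain for two sizes.} Fix $N$, let $N'=N+q\le2N$, and put
\[
f=\frac{E_NE_{N'}}{E_N(0)E_{N'}(0)} .
\]
Both $N$ and $N'$ are even, so $0$ is an interpolation node and $|\ell_N(0)|,|\ell_{N'}(0)|\le\epsilon$. Hence $\log|f|\le6\epsilon N$ for $|m|\le200R$.

Apply (\ref{cartan}) with $\rho=2R$ and $\eta=1/32$. The constant is less than $7$, and the diameters of the exceptional discs sum to at most $R/2$. So there is a circle $\Gamma=\{|m|=r\}$, with $R<r<2R$, on which $\log|f|\ge-42\epsilon N$.

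Let $U$ be the component containing $0$ of the open set
\[
\{|m|<3R:\ \log|f(m)|>-43\epsilon N\}.
\]
If $U$ did not meet $\Gamma$, it would lie inside $\Gamma$ and $|f|<1$ would hold on $\partial U$, contradicting $f(0)=1$. Therefore $U\supset\Gamma$. On $U$ we have $\log|E_NE_{N'}|\ge-46\epsilon N$. By the upper bounds on the two factors, each of them has logarithm at least $-48\epsilon N$. As $\epsilon\le1/100$, this gives $\ell_N,\ell_{N'}\ge-1/2$ on $U$.

{\it Step 3: counting zeros.} By Step 1, the limits
\[
v=\lim_k\ell_{2^kN},\qquad v'=\lim_k\ell_{2^kN'}
\]
are uniform on $U$. They are harmonic and invariant under complex conjugation. Both equal $g$ on $U\cap[-1,1]$, because the nested sets of nodes are dense. So $v-v'$ and its normal derivative vanish on a real interval about $0$. Since $U$ is connected, $v=v'$ on $U$.

Let $n_M$ be the number of zeros of $E_M$ inside $\Gamma$. The flux of $\nabla\ell_M$ through $\Gamma$ is $2\pi n_M/M$. By (\ref{double}) and Rouch\'e's theorem, $n_{2M}=2n_M$ along both sequences. The fluxes of $v$ and $v'$ are therefore $2\pi n_N/N$ and $2\pi n_{N'}/N'$. They are equal, so
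\[
\frac{q\,n_N}{N}=n_{N'}-n_N\in\mathbb Z .
\]
Jensen's formula on $|m|\le2r$ gives $n_N\log2\le2\epsilon N$. Hence $0\le q\,n_N/N\le3\epsilon q<1$, and $n_N=0$.

Consequently all the functions $\ell_{2^kN}$ are harmonic inside $\Gamma$. They converge uniformly on $\Gamma$, and hence inside it. The limit is harmonic, invariant under conjugation, at most $\epsilon$, and equal to $g$ on $[-1,1]$. It is the real part of the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Under (c) the model is a pair ferromagnet in the fields $x_j+tB_j$, so (b) is the Lee-Yang theorem \cite{LY}. By Lemma \ref{lem:zeros}, (b) implies (a).

Assume (a). Then $F\in\mathcal C$ by Lemmas \ref{lem:zeros} and \ref{lem:nec}. Fix all coordinates of $m$ but one at rational values in $[-1,1]$, and let $\varphi$ be the resulting function of one variable. Choose an even $q$ such that the fixed values belong to $\Lambda_q$, and hence to $\Lambda_N$ whenever $q$ divides $N$. Apply Lemma \ref{lem:interp} with $\epsilon=1/(50q)$.

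For large $n$, the restrictions of the polynomials $E_N$ satisfy the hypotheses of Lemma \ref{lem:double} with $g=t_n\varphi$ and $R=R_n=c\,t_n^{-1/2}/200$. So $\varphi$ extends holomorphically to $|m|<R_n$, and there
\[
\re\varphi\le\frac{\epsilon}{t_n}=\epsilon\Big(\frac{200}c\Big)^2R_n^2 .
\]
By Carath\'eodory's inequality, the Taylor coefficients of $\varphi$ of order $k\ge1$ satisfy
\[
|\varphi_k|\,R_n^k\le2\Big(\sup_{|m|<R_n}\re\varphi-\varphi(0)\Big)=O(R_n^2).
\]
Since $R_n\to\infty$, $\varphi$ is a polynomial of degree at most two.

By continuity, $F$ has degree at most two in each variable separately on all of $[-1,1]^d$. It is therefore a polynomial. For $e\in(0,\infty)^d$, the polynomial $\lambda\mapsto\partial_jF(\lambda e)$ has nonnegative real part on $\Hp$, so its degree is at most one. Hence the homogeneous parts of $\partial_jF$ of degree two or more vanish on $(0,\infty)^d$, and thus identically. We conclude that $\partial_jF=B_j+\sum_iJ_{ij}m_i$. This is nonnegative on $(0,\infty)^d$, which gives (c).

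The last assertion of the theorem is the negation of (a), written in terms of zeros by Lemma \ref{lem:zeros}.
\end{proof}

\begin{remark}
It is essential that $N$ runs through all integers. For $F=\log(1+m^2)$ and $t=1/n$, the proof of Theorem \ref{th:one} shows that all zeros lie on the unit circle whenever $n$ divides $N$. By Theorem \ref{th:main}, this fails for a positive fraction of the zeros at infinitely many other sizes, once $n$ is large.
\end{remark}

\section{Examples}

Throughout this section $d=1$ and $F$ is even.

\subsection{Fourier scenario}

\begin{definition}
The F-type model has the interaction $F(m)=m^2/2$.
\end{definition}

Here $\tau=0$ in (\ref{CBF}), and the WKB approximation is global at every $t$. Equations (\ref{alpha}) and (\ref{char}) become
\[
\alpha=\log\big(2\cosh(x+tu)\big)-\frac t2u^2,\qquad u=\tanh(x+tu),
\]
which is Kabluchko's formula \cite{K1}. Theorem \ref{th:main} shows that no other dispersion curve, of any degree, behaves in this way, up to adding a constant to $F$ and multiplying it by a nonnegative one.

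The two ways of failing are illustrated by $F=|m|^p$. For $p>2$, which includes the even $p$-spin ferromagnets, $F\notin\mathcal C$ and the model is not globally solvable at small $t>0$. For $0<p<2$ it is globally solvable at every $t$, but the WKB approximation is not global at small $t>0$.

\subsection{Klein-Gordon scenario}

\begin{definition}
The K-type model has the interaction $F(m)=\sqrt{1+m^2}$.
\end{definition}

On $\Hp$, with principal branches, both $F(u)$ and $F'(u)=(1+u^{-2})^{-1/2}$ have positive real part. Thus $F\in\mathcal C$, and for all $t\ge0$ and $x\in\Hp$
\begin{equation}\label{Kalpha}
\alpha=\log(2\cosh y)+\frac t{\sqrt{1+u^2}},\qquad u=\tanh y,\qquad y=x+tF'(u).
\end{equation}
The Klein-Gordon equation $Z_{tt}-Z_{xx}=N^2Z$ also has the negative energy solution $Z_N(-t,x)$. We will see that its growth on the unit circle is described by
\[
\phi(t,z)=\max_{\theta\in\mathbb R}\Big\{\log|1+ze^{-2i\theta}|-\sqrt{t^2+\theta^2}\Big\}.
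\]
This function is finite and continuous on $\overline\D$, subharmonic in $z$, and decreasing in $t$.

\begin{theorem}\label{th:K}
For every $N$ and $t>0$, the solution $Z_N(t,x)+Z_N(-t,x)$ vanishes only on the imaginary axis. For the K-type model itself, the WKB approximation is global at $t>0$ if and only if
\begin{equation}\label{crit}
\phi(t,z)\le\re\psi_t(z)\qquad\text{for all }z\in\D .
\end{equation}
This condition is equivalent to $t\ge t_K$, for a threshold that satisfies
\[
\tfrac14<t_K\le\log2 .
\]
For $t\ge t_K$ and $\delta>0$, $Z_N(t,\cdot)$ has no zeros in $\re x\ge\delta$ once $N$ is large.
\end{theorem}

\begin{proof}
Put $P_N^\pm=P_N(\pm t,\cdot)$ and $W_N=P_N^++P_N^-$. The Boltzmann weight of $W_N$ is
\[
2\cosh\big(Nt\sqrt{1+m^2}\big)=2\cosh(Nt)\prod_{n\ge0}\Big(1+\frac{m^2}{s_n^2}\Big),
\]
where $s_n^2=1+\pi^2(n+1/2)^2/(Nt)^2$. By the last step in the proof of Theorem \ref{th:one} and by Hurwitz's theorem, $W_N$ has no zeros in $\D$. By symmetry all its zeros lie on the unit circle. This weight has the form $e^{NtF_N}$ with $F_N\to F$ uniformly. Lemma \ref{lem:zeros} therefore gives $N^{-1}\log|W_N|\to\re\psi_t$, and the convergence is locally uniform on $\D$ because these functions are harmonic.

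The Fourier transform of the normal inverse Gaussian density \cite{BN} gives
\[
e^{-Nt\sqrt{1+m^2}}=\int_{\mathbb R}e^{iNm\theta}k_N(\theta)\,d\theta,\qquad k_N(\theta)=\frac{Nt\,K_1(N\sqrt{t^2+\theta^2})}{\pi\sqrt{t^2+\theta^2}},
\]
where $K_1$ is the modified Bessel function. Hence
\[
Z_N(-t,x)=\int_{\mathbb R}\big(2\cosh(x+i\theta)\big)^Nk_N(\theta)\,d\theta .
\]
Since $K_1(s)\sim\sqrt{\pi/(2s)}\,e^{-s}$ as $s\to\infty$, we obtain
\begin{equation}\label{neg}
N^{-1}\log|P_N^-(z)|\le\phi(t,z)+o(1)
\end{equation}
uniformly on $\overline\D$. When $|z|=1$ and $N$ is even, the integrand is nonnegative, and Laplace's method gives equality in (\ref{neg}).

Suppose that (\ref{crit}) holds. The subharmonic function $\phi-\re\psi_t$ equals $-(1+\sqrt2)t$ at $z=0$, so by the maximum principle it is strictly negative on $\D$. Thus $P_N^-/W_N\to0$ locally uniformly. It follows that $P_N^+=W_N(1+o(1))$ has no zeros in a given compact subset of $\D$ for large $N$, and the WKB approximation is global.

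Conversely, suppose that the WKB approximation is global. The functions $N^{-1}\log|P_N^+|$ and $N^{-1}\log|W_N|$ have the same limit in $\D$, and hence also outside $\overline\D$ by the symmetry $z\mapsto1/z$. So they converge in $L^1_{\rm loc}(\C)$ to the same subharmonic function $p$. It has the form (\ref{riesz}) with $\mu$ supported on the unit circle.

By (\ref{hartogs}) and $|P_N^-|\le|P_N^+|+|W_N|$, we have $\limsup N^{-1}\log|P_N^-|\le p$ at every point. Therefore $\phi\le p$ on the unit circle. By (\ref{riesz}) and Fubini's theorem, $p$ is the Poisson integral in $\D$ of its values on the circle. Since $\phi$ is subharmonic, (\ref{crit}) follows.

Next, $\partial_t\re\psi_t=\re F(u)>0$, while $\phi$ decreases with $t$. The set of $t>0$ that satisfy (\ref{crit}) is thus closed and contains every time larger than one of its elements. It remains to show that it contains $\log2$ and does not contain $1/4$.

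Let $t=\log2$. We claim that $|2\cosh y|\ge1$ in (\ref{Kalpha}). Otherwise $|1-u^2|=|\cosh y|^{-2}>4$, so $|u^{-2}|<1/3$ and
\[
|F'(u)-1|\le(1-1/3)^{-1/2}-1<1/4 .
\]
Then $\re y>3t/4$, and $|2\cosh y|\ge2\sinh(\re y)>3t/2>1$, a contradiction. The claim and (\ref{Kalpha}) give $\re\alpha\ge0$, that is $\re\psi_t(z)\ge\frac12\log|z|$. By the minimum principle, $\re\psi_t\ge0$ on $\D$. On the other hand $\phi\le\log2-t=0$, so (\ref{crit}) holds.

Let $t=1/4$ and $x=\delta+i\pi/2$ with $\delta>0$. Then $z$ is real and negative, and so is the solution $\omega$ of (\ref{omega}). Hence $y=y_0+i\pi/2$ and $u=\coth y_0$, with $0<y_0<\delta+t$. By (\ref{Kalpha}), $\re\alpha\le\log(2\sinh y_0)+ty_0$. Letting $\delta\to0$, we find
\[
\limsup_{z\downarrow-1}\re\psi_t(z)\le\log\big(2\sinh\tfrac14\big)+\tfrac1{16}<-0.6 .
\]
The choice $\theta=\pi/4$ gives $\phi(t,-1)\ge\frac12\log2-\frac14\sqrt{1+\pi^2}>-0.5$. So (\ref{crit}) fails near $z=-1$.
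\end{proof}

\begin{remark}
The ferromagnetic transition of this model occurs at $t_c=1$ \cite{BDGM}. Since $t_K<t_c$, the WKB approximation is global throughout the critical region and the ordered phase. For $0<t<t_K$ it is not, although the solution (\ref{Kalpha}) has no caustic in $\Hp$. The logarithms of the Boltzmann weights of $W_N$ and $P_N^+$ differ by at most $e^{-2Nt}$, yet for infinitely many $N$ this difference moves a positive fraction of the zeros off the circle.
\end{remark}

\subsection{Poisson scenario}

\begin{definition}
The P-type model has the interaction $F(m)=-\sqrt{1-m^2}$.
\end{definition}

Since $F'$ is unbounded near $m=1$, this interaction does not belong to $\mathcal C$. The threshold can now be found in closed form.

\begin{theorem}\label{th:P}
For $t>0$, the P-type model is globally solvable if and only if its WKB approximation is global, and this happens if and only if $t\ge\log2$. At zero field,
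\[
\alpha(t,0)=\max(\log2-t,\,0).
\]
\end{theorem}

\begin{proof}
We use the known entropy bound (see \cite{Lin})
\begin{equation}\label{entropy}
S(m)\le\sqrt{1-m^2}\,\log2 ,
\end{equation}
whose proof we include. Write $\log2-S(m)=\sum_{k\ge1}a_km^{2k}$ and $1-\sqrt{1-m^2}=\sum_{k\ge1}c_km^{2k}$, where
\[
a_k=\frac1{2k(2k-1)},\qquad c_k=\frac{4^{-k}}{2k-1}\binom{2k}k .
\]
The ratio $a_k/c_k$ is multiplied by $2k/(2k+1)$ when $k$ increases by one. So the sequence $a_k-c_k\log2$, whose sum is zero, changes sign once, from positive to negative. Its generating function is therefore nonnegative on $[0,1]$, which is (\ref{entropy}). Together with the values at $m=0$ and $m=\pm1$, this gives the formula for $\alpha(t,0)$.

Let $t\ge\log2$. By (\ref{entropy}) every coefficient of $P_N$ is at most $1$, and $P_N(t,0)=1$. By Jensen's formula, $P_N$ has $O(\log N)$ zeros in each disc $|z|\le r<1$. Lemma \ref{lem:zeros} shows that the WKB approximation is global and that the model is globally solvable.

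Let $0<t<\log2$. Near $m=1$ we have $S(m)=o(\sqrt{1-m^2})$, so $S+tF\le0$ there. Hence the maximum in (\ref{var}) is attained at $m=1$ for large $x$, and $\alpha(t,x)=x$. Since $\alpha(t,0)>0$, the continuous function $\alpha(t,\cdot)$ is not analytic on $(0,\infty)$. The model is not globally solvable, and by Lemma \ref{lem:zeros} the WKB approximation is not global.
\end{proof}

\begin{remark}
At zero field this model has a first order transition at $t=\log2$, from $m=0$ to $m=\pm1$. The ordered states are endpoint maxima of (\ref{var}), so the self-consistency equation of \cite{BDGM} does not detect them.
\end{remark}

\section{Conclusions}

We have extended the mechanical analogy for mean field spin models to the half-plane of complex fields, and we have found its range of validity there.

At the Hamilton-Jacobi level the analogy extends to a large family. Under the condition (\ref{flip}), the characteristics solve the model globally at all temperatures exactly when $F\in\mathcal C$. For one even magnetization these are the interactions (\ref{CBF}). At the level of the wave function the analogy singles out the ferromagnetic quadratic interactions. They are the only continuous mean field interactions whose WKB approximation is global at arbitrarily high temperatures, and equivalently the only ones that obey the Lee-Yang theorem there up to $o(N)$ zeros. For the three conics, the WKB approximation is global at all $t>0$ in the F-type case, for $t\ge t_K$ in the K-type case, and for $t\ge\log2$ in the P-type case.

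Some questions remain open. We have characterized $t_K$ by (\ref{crit}) and bounded it, but we have no closed form for it, and we have not located the zeros that leave the circle. We do not know whether Theorem \ref{th:one}(v) has an analogue for several species. Finally, we have assumed throughout that the field couples linearly to the magnetization, and the nonlinear couplings allowed in the general framework of \cite{BDGM} remain to be studied.

\end{document}
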